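\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lema}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{An algebraic proof of the optimal colored \\ Tverberg theorem for prime powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Joji\'c, Panina and \v{Z}ivaljevi\'c extended the optimal colored Tverberg theorem to prime powers $r=p^k$ by giving multiplicities to the vertices (Theorem~\ref{thm:main}). We give a short, self-contained proof of their theorem, which needs no group action, no configuration space and no theory of equivariant degrees.

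We attach a variable to each vertex and show that, modulo $p$, an explicit product of linear forms lies in the ideal generated by the intersecting $r$-tuples of rainbow faces (Theorem~\ref{thm:ideal}). The colored theorem follows by inspecting one coefficient. The tools are the boundary formula for intersection numbers, the exactness of a Koszul complex, and the identity $(a+b)^r=a^r+b^r$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Our starting point is the \emph{topological Tverberg theorem}.

\begin{thm}{\rm (\cite{BSS,Oz,Vol})}\label{thm:TT}
If $r$ is a prime power and $d\geq 1$, then every continuous map from the simplex $\Delta^{(r-1)(d+1)}$ to $\R^d$ sends points of $r$ pairwise disjoint faces to one point.
\end{thm}

Suppose that the vertices of a simplex are colored. A face is called \emph{rainbow} if no two of its vertices share a color. For primes, Blagojevi\'c, Matschke and Ziegler strengthened Theorem~\ref{thm:TT} to the \emph{optimal colored Tverberg theorem}.

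\begin{thm}{\rm (\cite{BMZ})}\label{thm:BMZ}
Let $r$ be a prime. Divide the vertices of $\Delta^{(r-1)(d+1)}$ into $d+1$ color classes of size $r-1$ and one class of size $1$. Then the faces in Theorem~\ref{thm:TT} can be chosen to be rainbow.
\end{thm}

Sober\'on \cite{So} recently showed that this statement is false for $r=4$ and $d\geq 3$, even for affine maps. An extension to prime powers must therefore take a different form.

\subsection*{The theorem for multisets of points}

Such an extension is the main result of Joji\'c, Panina and \v{Z}ivaljevi\'c. Its case $k=1$ is Theorem~\ref{thm:BMZ}.

\begin{thm}{\rm (\cite[Theorem 1.3]{JPZ})}\label{thm:main}
Let $p$ be a prime, $k,d\geq 1$, $r=p^k$ and $N=k(p-1)(d+1)$. Let the vertex set of $\Delta^N$ be divided into color classes $C_0,\dots,C_{d+1}$, and let each vertex $v$ have a multiplicity $m(v)$, in such a way that:
\begin{enumerate}
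\item[{\rm (1)}] each of $C_0,\dots,C_d$ consists of $p-1$ vertices of multiplicity $p^a$ for every $a=0,\dots,k-1$;
\item[{\rm (2)}] $C_{d+1}$ consists of one vertex, of multiplicity $1$.
\end{enumerate}
Then for every continuous map $f:\Delta^N\to\R^d$ there are faces $\sigma_1,\dots,\sigma_r$, which may overlap or coincide, such that:
\begin{enumerate}
\item[{\rm (A)}] $f(\sigma_1)\cap\dots\cap f(\sigma_r)\neq\emptyset$;
\item[{\rm (B)}] each vertex $v$ lies in $\sigma_j$ for at most $m(v)$ indices $j$;
\item[{\rm (C)}] each $\sigma_j$ is rainbow.
\end{enumerate}
\end{thm}

We prove Theorem~\ref{thm:main} by a calculation with polynomials over $\F_p$. Give each vertex a variable, and let $\ell_i$ be the sum of the variables of color $i$. We show that every monomial occurring in $(\ell_0\cdots\ell_d)^{r-1}\ell_{d+1}$ is a list of admissible multiplicities, that is, its exponents can serve as the numbers $m(v)$ in (B).

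\medskip\noindent
{\bf Example A:} Let $r=4$, so that we calculate modulo $2$. For a color with two vertices, $(x+y)^3=(x+y)(x^2+y^2)$ contains $xy^2$. This gives the multiplicities $1,2$ of Theorem~\ref{thm:main}. For a color with three vertices, the coefficient of $xyz$ in $(x+y+z)^3$ is $6=0$. So the multiplicities $1,1,1$ do not appear, in agreement with Sober\'on's counterexample.

\subsection*{Earlier proofs and sources of the method}

Theorem~\ref{thm:BMZ} has been proved by equivariant obstruction theory \cite{BMZ}, by degrees of equivariant maps \cite{VZ,BMZ2}, and by an index calculation \cite{BMZ2}. For point sets, the degree argument was recast in geometric terms in \cite{MTW}. For $k\geq 2$ the only proof of Theorem~\ref{thm:main} that we know is the one in \cite{JPZ}. It shows that certain multiple chessboard complexes are orientable pseudomanifolds, computes the degree of a collapse map, and bounds the dimensions of the fixed point sets of all subgroups of $(\mathbb{Z}_p)^k$. It then applies the comparison principle for non-free actions \cite{KB}, after extending it to singular manifolds. The only ingredient we retain is the fact that a certain multinomial coefficient is prime to $p$ \cite[Proposition 5.1]{JPZ}, and we reprove it in Section~\ref{sec:proof-main}.

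Our tools are classical. Counting the intersections of a generic map goes back to van Kampen \cite{vK}. The color sums $\ell_i$ come from Stanley's work on balanced complexes \cite{St}. The induction in Section~\ref{sec:proof-ideal} is an instance of the method of acyclic models \cite{EM}. The action of the Frobenius map on Koszul complexes and other resolutions is standard in commutative algebra; see \cite{AKOPP} for a recent use in the theory of face rings. We have not found Theorem~\ref{thm:ideal}, or an application of these tools to it, in the literature.

\medskip
The paper is arranged as follows. Section~\ref{sec:ideal} states the algebraic result, Theorem~\ref{thm:ideal}, and Section~\ref{sec:tools} prepares the tools. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof-main}, and Theorem~\ref{thm:ideal} is proved in Section~\ref{sec:proof-ideal}.

\section{Rainbow faces and monomial ideals}\label{sec:ideal}

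From now on $r=p^k$ and $d\geq 1$. Let $V=C_0\sqcup\dots\sqcup C_{d+1}$, where the color classes are arbitrary nonempty finite sets. Let $K=C_0*\dots*C_{d+1}$ be the complex of rainbow faces, and let $f:K\to\R^d$ be continuous. Put
\[
R=\F_p[x_v : v\in V],\qquad \ell_i=\sum_{v\in C_i}x_v,\qquad x^\sigma=\prod_{v\in\sigma}x_v\quad(\sigma\in K).
\]

\begin{defin}
The \emph{Tverberg ideal} $J\subseteq R$ is generated by the monomials $x^{\sigma_1}\cdots x^{\sigma_r}$, where $\sigma_1,\dots,\sigma_r$ are faces of $K$, not necessarily distinct, with $f(\sigma_1)\cap\dots\cap f(\sigma_r)\neq\emptyset$.
\end{defin}

The conclusion of Theorem~\ref{thm:main} says precisely that $\prod_v x_v^{m(v)}\in J$. It will follow from the next statement, in which multiplicities play no role.

\begin{thm}\label{thm:ideal}
For every continuous map $f:K\to\R^d$,
\[
(\ell_0\ell_1\cdots\ell_d)^{r-1}\,\ell_{d+1}\in J .
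\]
\end{thm}

The idea is to record, as polynomials, how the rainbow faces cross the simplices of a fine triangulation in $\R^d$. These polynomials satisfy linear relations, and in characteristic $p$ their $r$-th powers satisfy relations of the same kind. We use the latter to write the product in Theorem~\ref{thm:ideal} as a sum of local terms, one for each $d$-simplex. Each local term is a form of degree $r$ in the intersection polynomials of that simplex and its faces, and so it lies in $J$.

\section{Intersection numbers and Koszul complexes}\label{sec:tools}

Write $D=\{0,\dots,d+1\}$ and $D'=\{0,\dots,d\}$. For $i\in S\subseteq D$ let $\sgn(i,S)=(-1)^{|\{s\in S\,:\,s<i\}|}$. An \emph{$s$-form} is an element of the $s$-th exterior power of a free module with basis $e_0,e_1,\dots$. We write $e_S$ for the product of the $e_i$, $i\in S$, in increasing order, so that $e_i\wedge e_{S\setminus i}=\sgn(i,S)\,e_S$. The boundary of a vertex is $0$.

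\subsection{Intersection polynomials}

Choose $\varepsilon>0$ so small that any faces of $K$ whose $f$-images all come within $2\varepsilon$ of one point have a common image point. This is possible because the images are compact and finite in number. Take a cube $Q\subset\R^d$ whose interior contains the closed $\varepsilon$-neighborhood of $f(K)$, and a triangulation $T$ of $Q$ by simplices of diameter less than $\varepsilon$. Orient the simplices of $T$, and let $\mu$ be the sum of the coherently oriented $d$-simplices. The chain $\partial\mu$ is supported on $\partial Q$.

Let $g:K\to\R^d$ be a map within $\varepsilon$ of $f$ which is affine on the simplices of a subdivision of $K$ and in general position with respect to $T$. Then $g(K)$ misses $\partial Q$, and
\begin{equation}\label{eq:near}
x^{\sigma_1}\cdots x^{\sigma_r}\in J\quad\text{if } g(\sigma_1),\dots,g(\sigma_r) \text{ all meet one simplex of } T .
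\end{equation}

Orient the faces of $K$ by increasing color. For $\tau\in T$ and $\sigma\in K$ with $\dim\tau+\dim\sigma=d$, the \emph{intersection number} $\tau\cdot\sigma$ counts with signs the points of $\sigma$ that $g$ sends into $\tau$. It extends bilinearly to chains, and $\mu\cdot v=1$ for each vertex $v$ of $K$. We use the classical boundary formula (see \cite[Chapter X]{ST})
\begin{equation}\label{eq:boundary}
\partial\tau\cdot\sigma=\tau\cdot\partial\sigma\qquad(\dim\tau+\dim\sigma=d+1).
\end{equation}
It expresses the fact that $\sigma\cap g^{-1}(\tau)$ is a union of arcs and circles, and that the two ends of each arc cancel. The usual conventions put into \eqref{eq:boundary} a sign depending only on $\dim\tau$. We remove it by rescaling $\tau\cdot\sigma$ by a sign, successively for $\dim\tau=d-1,\dots,0$.

For a nonempty set $S\subseteq D$, consider the chain $z_S=\sum_\sigma x^\sigma\sigma$ with coefficients in $R$, where $\sigma$ runs over the faces whose set of colors is $S$. If $|S|\geq 2$, then collecting terms according to the omitted color gives
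\[
\partial z_S=\sum_{i\in S}\sgn(i,S)\,\ell_i\,z_{S\setminus i}.
\]
Define the \emph{intersection polynomials}
\[
c_S(\tau)=\tau\cdot z_S\in R\qquad(\tau\in T,\ |S|=d+1-\dim\tau).
\]
Thus $c_S(\tau)$ involves only monomials $x^\sigma$ for which $g(\sigma)$ meets $\tau$, and $c_{\{0\}}(\mu)=\ell_0$. By \eqref{eq:boundary},
\begin{equation}\label{eq:c}
c_S(\partial\tau)=\sum_{i\in S}\sgn(i,S)\,\ell_i\,c_{S\setminus i}(\tau)\qquad(|S|=d+2-\dim\tau).
\end{equation}
No further topology is needed.

\subsection{The ring of a simplex}

To keep count of the number of factors $c_S(\rho)$ in an expression, we replace them by indeterminates. The $\ell_i$ involve disjoint sets of variables, so $A=\F_p[\ell_0,\dots,\ell_{d+1}]\subseteq R$ is a polynomial ring.

\begin{defin}
For $\tau\in T$, take an indeterminate $X_S(\rho)$ for every nonempty face $\rho\subseteq\tau$ and every $S\subseteq D$ with $|S|=d+1-\dim\rho$, and extend the notation linearly in $\rho$. Let $B_\tau$ be the polynomial ring over $A$ in these indeterminates, modulo the relations
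\begin{equation}\label{eq:X}
X_S(\partial\rho)=\sum_{i\in S}\sgn(i,S)\,\ell_i\,X_{S\setminus i}(\rho)\qquad(\rho\subseteq\tau,\ |S|=d+2-\dim\rho).
\end{equation}
It is graded by $\deg X_S(\rho)=1$ and $\deg\ell_i=0$.
\end{defin}

For $\rho\subseteq\tau$ there is an evident graded homomorphism $B_\rho\to B_\tau$, which we apply without mention. By \eqref{eq:c}, the substitution $X_S(\rho)\mapsto c_S(\rho)$ defines an \emph{evaluation} homomorphism $B_\tau\to R$, compatible with these maps. By \eqref{eq:near}:
\begin{equation}\label{eq:eval}
\begin{gathered}
\text{an element of $B_\tau$ of degree $r$ evaluates to an element of $J$,}\\
\text{and it evaluates to $0$ if $\tau\subset\partial Q$.}
\end{gathered}
\end{equation}
A vertex $y$ of $T$ contributes a single relation \eqref{eq:X}, namely $q_y=0$, where
\begin{equation}\label{eq:q}
q_y=\sum_{i=0}^{d+1}(-1)^i\,\ell_i\,X_{D\setminus i}(y).
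\end{equation}

Recall that $\ell_0,\dots,\ell_n$ is a \emph{regular sequence} in a commutative ring $B$ if each $\ell_i$ is a non-zero-divisor in $B/(\ell_0,\dots,\ell_{i-1})$.

\begin{prop}\label{prop:regular}
The sequence $\ell_0,\dots,\ell_d$ is regular in $B_\tau$.
\end{prop}

\noindent{\bf Proof:}
Fix a vertex $y$ of $\tau$, and let $P$ be the polynomial ring over $A$ in those $X_S(\rho)$ for which $y\in\rho$. We first show that $B_\tau\cong P/(q_y)$.

Put $L=\sum_{i\in D}\ell_ie_i$ and $X(\rho)=\sum_S X_S(\rho)e_S$. The relations of a face $\rho$ are the coefficients of $Y(\rho)=X(\partial\rho)-L\wedge X(\rho)$. Since $\partial\partial=0$ and $L\wedge L=0$, we have identically
\[
Y(\partial\rho)=-L\wedge Y(\rho).
\]
A face $\rho$ with $y\notin\rho$ is the only facet of the cone $y*\rho$ that misses $y$. The identity, applied to this cone, shows that the relations of $\rho$ follow from those of the faces containing $y$, so they may be dropped. The relations of $y*\rho$, one for each $X_S(\rho)$, just express these indeterminates as elements of $P$. After this elimination only the relation of $y$ itself remains. Hence $B_\tau\cong P/(q_y)$.

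Now let $i\leq d$. In the polynomial ring $P/(\ell_0,\dots,\ell_{i-1})$ the element $\ell_i$ is prime. It does not divide $q_y$, because of the last term in \eqref{eq:q}. So an equation $\ell_i a=q_y a'$ in this ring forces $\ell_i\mid a'$, and then $a\in(q_y)$. \qed

\subsection{Exactness of the Koszul complex}

The following fact is standard \cite[Corollary 17.5]{Ei}. We include its proof for completeness.

\begin{lema}\label{lem:koszul}
Let $\ell_0,\dots,\ell_n$ be a regular sequence in $B$, and put $\lambda=\ell_0e_0+\dots+\ell_ne_n$. Let $w$ be an $s$-form in $e_0,\dots,e_n$ over $B$, where $s\leq n$. If $\lambda\wedge w=0$, then $w=\lambda\wedge a$ for some $(s-1)$-form $a$. (For $s=0$ this means $w=0$.)
\end{lema}

\noindent{\bf Proof:}
We use induction on $n$, the case $n=0$ being the hypothesis. Write $\lambda=\lambda'+\ell_ne_n$ and $w=w'+e_n\wedge w''$, where $w',w''$ do not involve $e_n$. Then $\lambda'\wedge w'=0$ and $\ell_nw'=\lambda'\wedge w''$. It follows that $w'=\lambda'\wedge a'$ for some $a'$ not involving $e_n$. For $s<n$ this is the inductive hypothesis, and for $s=n$ it holds because $\ell_n$ is a non-zero-divisor modulo $\ell_0,\dots,\ell_{n-1}$. Subtracting $\lambda\wedge a'$ from $w$, we may assume that $w'=0$. Then $\lambda'\wedge w''=0$, so $w''=\lambda'\wedge a''$ by induction, and $w=-\lambda\wedge e_n\wedge a''$. \qed

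\section{Proof of Theorem \ref{thm:main}}\label{sec:proof-main}

Since $r-1=(p-1)(1+p+\dots+p^{k-1})$, for $i\leq d$ we have in $R$
\[
\ell_i^{\,r-1}=\prod_{a=0}^{k-1}\Big(\sum_{v\in C_i}x_v^{p^a}\Big)^{p-1}.
\]
A term of the expansion is obtained by making $p-1$ successive choices of a vertex for each $a$. The number of times $v$ is chosen at level $a$ is at most $p-1$, so it is the $a$-th digit, in base $p$, of the resulting exponent of $x_v$. Hence we obtain $\prod_{v\in C_i}x_v^{m(v)}$ exactly when, for every $a$, each of the $p-1$ vertices of multiplicity $p^a$ is chosen once at level $a$. This happens in $((p-1)!)^k$ ways.

Thus $\prod_{v\in V}x_v^{m(v)}$ occurs in $(\ell_0\cdots\ell_d)^{r-1}\ell_{d+1}$ with coefficient $((p-1)!)^{k(d+1)}$, which is nonzero in $\F_p$. By Theorem~\ref{thm:ideal}, applied to the restriction of $f$ to $K$, this polynomial lies in the monomial ideal $J$. So each of its monomials is divisible by a generator of $J$. The faces $\sigma_1,\dots,\sigma_r$ of a generator dividing $\prod_v x_v^{m(v)}$ satisfy (A), (B) and (C). \qed

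\begin{rem}{\rm
In the alternative formulation \cite[Theorem 1.4]{JPZ}, each vertex $v$ is replaced by $m(v)$ copies, the map factors through the identification of the copies, and the faces are required to be disjoint. It follows at once: by (B), the faces containing $v$ can be given different copies of $v$.}
\end{rem}

\section{Proof of Theorem \ref{thm:ideal}}\label{sec:proof-ideal}

All forms in this section involve only $e_0,\dots,e_d$, and $\lambda=\ell_0e_0+\dots+\ell_de_d$. For $S\subseteq D'$ put $h_S=\ell_{d+1}\prod_{i\in D'\setminus S}\ell_i^{\,r-1}$. To a $j$-simplex $\tau\in T$ we assign the $(d+1-j)$-form
\[
u(\tau)=\sum_{S\subseteq D',\ |S|=d+1-j} h_S\,X_S(\tau)^r\,e_S
\]
over $B_\tau$. Its coefficients have degree $r$. The map $a\mapsto a^r$ is $\F_p$-linear, so the same formula gives the linear extension of $u$ to chains with coefficients in $\F_p$.

Raise \eqref{eq:X} to the $r$-th power and multiply by $h_S$. Since $h_S\,\ell_i^{\,r}=\ell_i\,h_{S\setminus i}$ for $i\in S$, we obtain
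\[
h_S\,X_S(\partial\tau)^r=\sum_{i\in S}\sgn(i,S)\,\ell_i\,h_{S\setminus i}\,X_{S\setminus i}(\tau)^r .
\]
In other words,
\begin{equation}\label{eq:u}
u(\partial\tau)=\lambda\wedge u(\tau)\qquad(\dim\tau\geq 1).
\end{equation}

\begin{prop}\label{prop:b}
One can assign to each $j$-simplex $\tau\in T$, $0\leq j\leq d$, a $(d-j)$-form $b(\tau)$ over $B_\tau$, with coefficients homogeneous of degree $r$, so that
\begin{equation}\label{eq:b}
u(\tau)=\lambda\wedge b(\tau)+b(\partial\tau).
\end{equation}
Here $b$ is extended linearly to chains.
\end{prop}

\noindent{\bf Proof:}
We use induction on $j$. For a vertex $y$ we have $u(y)=\ell_{d+1}X_{D'}(y)^r e_{D'}$. By the relation $q_y=0$, this equals $\lambda\wedge b(y)$ for
\[
b(y)=(-1)^d\,X_{D'}(y)^{r-1}\sum_{i=0}^{d}X_{D\setminus i}(y)\,e_{D'\setminus i}.
\]
Let $j\geq 1$, and put $w=u(\tau)-b(\partial\tau)$. By \eqref{eq:u}, and by \eqref{eq:b} for the facets of $\tau$,
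\[
\lambda\wedge w=u(\partial\tau)-\lambda\wedge b(\partial\tau)=b(\partial\partial\tau)=0 .
\]
Now $w$ is a $(d+1-j)$-form and $d+1-j\leq d$. So Proposition~\ref{prop:regular} and Lemma~\ref{lem:koszul} give a form $b(\tau)$ over $B_\tau$ with $w=\lambda\wedge b(\tau)$. The coefficients of $w$ have degree $r$ and those of $\lambda$ have degree $0$, so we may replace $b(\tau)$ by its homogeneous part of degree $r$. \qed

\medskip
To finish, evaluate \eqref{eq:b} in $R$, denoting evaluation by a bar, and sum over the $d$-simplices of $\mu$:
\[
\bar u(\mu)=\lambda\,\bar b(\mu)+\bar b(\partial\mu).
\]
By \eqref{eq:eval}, the last term vanishes and the $0$-form $\bar b(\mu)$ belongs to $J$. Comparing the coefficients of $e_0$ gives
\[
\ell_0\,\bar b(\mu)=h_{\{0\}}\,c_{\{0\}}(\mu)^r=\ell_{d+1}(\ell_1\cdots\ell_d)^{r-1}\,\ell_0^{\,r}.
\]
Since $R$ is a domain, we can cancel $\ell_0$. Therefore
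\[
(\ell_0\ell_1\cdots\ell_d)^{r-1}\,\ell_{d+1}=\bar b(\mu)\in J ,
\]
which proves Theorem~\ref{thm:ideal}, and with it Theorem~\ref{thm:main}. \qed

\end{document}
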